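# A short proof that automorphisms of cyclic products of groups are inner times local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois and Martin computed the automorphism group of a graph product of arbitrary non-trivial groups over a cycle of length at least five. We reprove their theorem in four short lemmas, using only the standard retractions of a graph product and two textbook facts about trees. The argument also covers their later extension to atomic graphs.

## 1. Introduction

Let $n\ge5$, let $\Gamma$ be the cycle with vertex set $V=\mathbb Z/n$, and let $(G_v)_{v\in V}$ be arbitrary non-trivial groups. Their *graph product* $G$ is the quotient of their free product by the relations $[G_u,G_v]=1$ for adjacent $u,v$.

An automorphism of $G$ is *local* if there is $\sigma\in\operatorname{Aut}(\Gamma)$ such that it maps each $G_v$ onto $G_{\sigma(v)}$. The local automorphisms form a group $\operatorname{Loc}$. Put
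$$\operatorname{Sym}=\{\sigma\in\operatorname{Aut}(\Gamma): G_{\sigma(v)}\cong G_v\text{ for all }v\}.$$

**Theorem** (Genevois–Martin [GM18, Theorem A]). *We have*
$$\operatorname{Aut}(G)=\operatorname{Inn}(G)\rtimes\operatorname{Loc}\;\cong\; G\rtimes\Big(\Big(\prod_{v\in V}\operatorname{Aut}(G_v)\Big)\rtimes\operatorname{Sym}\Big).$$

### Previous work

I know of two proofs at this level of generality.

- The proof in [GM18] reconstructs the Davis complex from the abstract group $G$. It uses CAT(0) geometry, tree-walls, and three disc-diagram arguments based on the combinatorial Gauss–Bonnet theorem. It also quotes a theorem of Minasyan–Osin on subgroups of graph products [MO, Corollary 6.15] and the normaliser formula of Antolín–Minasyan [AM, Proposition 3.13].
- The proof in [GM19, Corollary C] covers all atomic graphs. It develops the hyperplane geometry of a quasi-median Cayley graph. It then shows that the automorphisms sending vertex groups to conjugates of vertex groups are generated by local automorphisms and partial conjugations, and that in the atomic case every automorphism is of this kind.

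Later results treat more general graphs under hypotheses on the vertex groups. Genevois [Ge] proves a rigidity theorem for graphically irreducible vertex groups. Escalier and Horbez [EH, Theorem 11.1] give generators for $\operatorname{Aut}(G)$ under hypotheses that exclude freely decomposable vertex groups. (I have seen only part of that preprint.) Von Neumann algebra analogues appear in [CDD] and [HI].

### What is new

The contribution is the proof. It uses no cube complexes, hyperplanes, disc diagrams or reduced words in $G$, and it quotes no result about graph products.

The main simplification is Lemma 4. After an elementary normalisation, one retraction shows that two neighbouring conjugating elements are equal. This does the job of the reconstruction of the Davis complex in [GM18], and of the generation theorem in [GM19]. In addition, Lemma 3 replaces the analysis of pairs of tree-walls by intersecting subsets of $V$.

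Several ingredients are known, although I prove all that I use:

- The splitting (3) is due to Green [Gr].
- Supports are the essential supports of [AM]. Commuting retractions are a standard tool; see for example [Fe].
- Lemma 1 is a variant of the normaliser formula in [AM]. Lemma 2 also follows from [MO]; compare Lemma 6.9 there.
- The idea of locating vertex groups by intersecting product subgroups comes from [GM18].
- Cancellation in cyclic relations, the subject of Lemma 4, is used for von Neumann algebras in [CDD].

## 2. Tools

### The graph

Write $\operatorname{lk}(v)$ for the set of neighbours of $v$, and call $\operatorname{st}(v)=\{v\}\cup\operatorname{lk}(v)$ its *star*. For $A\subseteq V$, put $A^\perp=\{v:A\subseteq\operatorname{lk}(v)\}$. Edges are regarded as two-element subsets of $V$.

The graph $\Gamma$ has no 3-cycles or 4-cycles, and every star has at least three vertices. This gives the following facts.

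**(a)** If $u\ne v$, then $|\operatorname{lk}(u)\cap\operatorname{lk}(v)|\le1$.

**(b)** If $u\ne v$, then $\operatorname{st}(u)\cap\operatorname{st}(v)$ is the edge $\{u,v\}$ when $u,v$ are adjacent, and has at most one vertex otherwise. Hence no star contains another, and three distinct stars share at most one vertex.

**(c)** If $\emptyset\ne A\subseteq\operatorname{st}(v)$, then $A\cup A^\perp$ lies in a star. Indeed, it is a star if $|A|=1$. If $|A|\ge2$, then (b) gives $A^\perp\subseteq\operatorname{st}(v)$.

### Retractions and supports

For $A\subseteq V$, let $G_A=\langle G_v:v\in A\rangle$. Let $\rho_A:G\to G_A$ be the homomorphism that is the identity on $G_v$ for $v\in A$ and kills the other vertex groups. Write $\rho_v=\rho_{\{v\}}$.

The same rule defines a left inverse to the natural map from the abstract graph product on $A$ to $G$. So $G_A$ is that graph product. In particular,
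$$S_v:=G_{\operatorname{st}(v)}=G_v\times G_{\operatorname{lk}(v)}.$$
Checking on generators gives
$$\rho_A\rho_B=\rho_{A\cap B},\qquad\text{and hence}\qquad G_A\cap G_B=G_{A\cap B}.\tag{1}$$

For subgroups $H,K\le G$, write $H\preceq K$ if $H$ lies in a conjugate of $K$. If $H\preceq G_A$ and $H\preceq G_B$, then $H\preceq G_{A\cap B}$. To see this, conjugate so that $H\le G_A$, and apply $\rho_A$ to an inclusion $H\le gG_Bg^{-1}$.

Since $V$ is finite, every subgroup $H$ therefore has a *support* $\operatorname{supp}H\subseteq V$, characterised by
$$H\preceq G_A\iff\operatorname{supp}H\subseteq A.\tag{2}$$
Only the trivial subgroup has empty support. If $v\notin\operatorname{supp}H$, then $\rho_v(H)=1$. In particular, $\operatorname{supp}G_A=A$.

Call $H$ *small* if $H\preceq S_v$ for some $v$, that is, if its support lies in a star.

### Trees

We use two standard facts [Se, §I.4.1 and §I.6.4].

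- An amalgam $X*_ZY$ acts without inversions on a tree whose vertex stabilisers are the conjugates of $X$ and $Y$, and whose edge stabilisers are the conjugates of $Z$.
- A tree automorphism that fixes no vertex and inverts no edge has a unique invariant line, its *axis*, on which it acts by a non-trivial translation.

For each $v\in V$, comparing presentations gives
$$G=G_{V\setminus\{v\}}*_{G_{\operatorname{lk}(v)}}S_v.\tag{3}$$
Let $T_v$ be the tree of this amalgam.

## 3. The proof

**Lemma 1.** *Let $H\le G_A$, where $A=\operatorname{supp}H$. If $g^{-1}Hg\le G_A$, then $g\in G_{A\cup A^\perp}$. Consequently, the normaliser of a non-trivial small subgroup is small.*

*Proof.* Let $v\notin A\cup A^\perp$, and let $p$ be a vertex of $T_v$ with stabiliser $G_{V\setminus\{v\}}$. This stabiliser contains $G_A$, so $H$ fixes $p$ and $gp$, and hence the path between them. But $A\not\subseteq\operatorname{lk}(v)$, so by (2) the group $H$ fixes no edge. Thus $gp=p$, that is, $g\in G_{V\setminus\{v\}}$.

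Intersecting over all such $v$ and using (1) proves the first assertion. The second follows from it and (c), after conjugating the subgroup into $G_A$, where $A$ is its support. ∎

**Lemma 2.** *Every subgroup $P\times Q\le G$ with $P,Q\ne1$ is small.*

*Proof.* Choose $1\ne a\in P$ and put $C=\langle a\rangle\times Q$. It suffices to find a non-trivial small normal subgroup of $C$. Indeed, Lemma 1 then shows that $C$ is small. So $Q$ is small, and by Lemma 1 again so is $P\times Q$, which normalises $Q$.

Choose $v\in\operatorname{supp}\langle a\rangle$. If $a$ fixes a vertex of $T_v$, then $\langle a\rangle\preceq S_v$, because $\langle a\rangle\not\preceq G_{V\setminus\{v\}}$. In this case $\langle a\rangle$ is the required subgroup.

Otherwise $a$ has an axis in $T_v$. Since $C$ centralises $a$, it preserves the axis and acts on it by translations. The resulting homomorphism $C\to\mathbb Z$ is not injective, because any two non-trivial subgroups of $\mathbb Z$ meet non-trivially. Its kernel fixes an edge, so it is small, and it is the required subgroup. ∎

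**Lemma 3.** *For each $\varphi\in\operatorname{Aut}(G)$ there is $\sigma\in\operatorname{Aut}(\Gamma)$ such that $\operatorname{supp}\varphi(G_v)=\{\sigma(v)\}$ for every vertex $v$, and $\operatorname{supp}\varphi(G_e)=\sigma(e)$ for every edge $e$.*

*Proof.* By Lemma 2, all the groups $\varphi(S_v)$ and $\varphi^{-1}(S_v)$ are small. Choose maps $\alpha,\beta:V\to V$ with
$$\varphi(S_v)\preceq S_{\alpha(v)},\qquad\varphi^{-1}(S_v)\preceq S_{\beta(v)}.$$
Then $S_v\preceq S_{\beta\alpha(v)}$. No star contains another, so $\beta\alpha(v)=v$ and $\alpha$ is injective.

The group $G_v$ lies in $S_u$ for every $u\in\operatorname{st}(v)$. Hence the non-empty set $\operatorname{supp}\varphi(G_v)$ lies in three distinct stars. By (b), it consists of one vertex $\sigma(v)$.

If a vertex $w$ were not in the image of $\sigma$, then $\rho_w$ would kill every $\varphi(G_v)$, and hence all of $G$. So $\sigma$ is a bijection.

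For an edge $e=\{u,v\}$, we have $G_e\le S_u\cap S_v$, and so
$$\{\sigma(u),\sigma(v)\}\subseteq\operatorname{supp}\varphi(G_e)\subseteq\operatorname{st}(\alpha(u))\cap\operatorname{st}(\alpha(v)).$$
By (b), these three sets are equal and form an edge. Thus the bijection $\sigma$ sends edges to edges, so it is an automorphism of the finite graph $\Gamma$. ∎

**Lemma 4.** *Let $(H_v)_{v\in V}$ be subgroups such that $\operatorname{supp}H_v=\{v\}$ for every $v$, and $\langle H_u,H_v\rangle\preceq G_u\times G_v$ for every edge $\{u,v\}$. Then there is a single $h\in G$ with $h^{-1}H_vh\le G_v$ for all $v$.*

*Proof.* For each $i\in\mathbb Z/n$, choose $h_i$ with $h_i^{-1}\langle H_i,H_{i+1}\rangle h_i\le G_i\times G_{i+1}$. Since $\rho_{i+1}$ kills $H_i$ and $\rho_i$ kills $H_{i+1}$,
$$h_i^{-1}H_ih_i\le G_i,\qquad h_i^{-1}H_{i+1}h_i\le G_{i+1}.\tag{4}$$
We may multiply $h_i$ on the right by any element of $G_i\times G_{i+1}$ without affecting (4). For any choice satisfying (4), Lemma 1 applied to $h_{i-1}^{-1}H_ih_{i-1}\le G_i$ gives
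$$x_i:=h_{i-1}^{-1}h_i\in S_i.$$

*Normalisation.* Fix $j$. For $i\notin\operatorname{st}(j)$ we have $\rho_j(x_i)=1$, so
$$\rho_j(h_{j+1})=\rho_j(h_{j+2})=\dots=\rho_j(h_{j+n-2}).$$
The two elements missing from this list, $h_{j-1}$ and $h_j$, are exactly those that we may multiply by elements of $G_j$. Do so to make $\rho_j(h_i)$ independent of $i$. This changes no value $\rho_k(h_i)$ with $k\ne j$. After treating each $j$ in turn, we have
$$\rho_j(x_i)=1\quad\text{for all }i,j.\tag{5}$$
In particular $x_i\in G_{\operatorname{lk}(i)}$, since $S_i=G_i\times G_{\operatorname{lk}(i)}$.

*Cancellation.* The retraction $\rho_{\operatorname{lk}(i)}$ fixes $x_i$. For $k\ne i$, the set $\operatorname{lk}(i)\cap\operatorname{lk}(k)$ has at most one vertex by (a), so (1) and (5) give
$$\rho_{\operatorname{lk}(i)}(x_k)=\rho_{\operatorname{lk}(i)\cap\operatorname{lk}(k)}(x_k)=1.$$
Applying $\rho_{\operatorname{lk}(i)}$ to the telescoping identity $x_1x_2\cdots x_n=1$ therefore gives $x_i=1$. So all the $h_i$ are equal, and (4) is the conclusion. ∎

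**Proof of the Theorem.** Write $\iota_g$ for the inner automorphism $x\mapsto gxg^{-1}$.

Let $\varphi\in\operatorname{Aut}(G)$, and take $\sigma$ from Lemma 3. Lemma 4, applied to $H_{\sigma(v)}=\varphi(G_v)$, gives $h$ such that $\lambda=\iota_h^{-1}\varphi$ maps each $G_v$ into $G_{\sigma(v)}$. Applying $\rho_{\sigma(v)}$ to $\lambda(G)=G$ gives $\lambda(G_v)=G_{\sigma(v)}$. So $\lambda$ is local, and $\operatorname{Aut}(G)=\operatorname{Inn}(G)\cdot\operatorname{Loc}$.

Suppose that $\iota_g$ is local. Then $g^{-1}G_vg$ is a vertex group with support $\{v\}$, so it equals $G_v$. Lemma 1 gives $g\in S_v$ for all $v$. No vertex lies in every star, so $g=1$ by (1). This shows both that $G\cong\operatorname{Inn}(G)$ and that $\operatorname{Inn}(G)\cap\operatorname{Loc}=1$.

Finally, the natural map $\operatorname{Loc}\to\operatorname{Sym}$ has kernel $\prod_v\operatorname{Aut}(G_v)$. Fix one model for each isomorphism class of vertex groups, and an isomorphism $\theta_v$ from $G_v$ to its model. Send $\sigma\in\operatorname{Sym}$ to the local automorphism that equals $\theta_{\sigma(v)}^{-1}\theta_v$ on each $G_v$. This is a homomorphic section, so $\operatorname{Loc}\cong\big(\prod_v\operatorname{Aut}(G_v)\big)\rtimes\operatorname{Sym}$. ∎

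**Remark.** The action of $\operatorname{Aut}(G)$ on the Davis complex, from which [GM18] deduces the Theorem, is now a consequence of it. The vertices of that complex are the cosets $gG_A$, where $A$ is empty, a vertex or an edge. If $\lambda$ is local with graph automorphism $\sigma$, then $\iota_h\lambda$ acts by $gG_A\mapsto h\lambda(g)G_{\sigma(A)}$.

## 4. Atomic graphs

A finite connected simplicial graph $\Gamma$ is *atomic* if it has no 3-cycles or 4-cycles, every vertex has at least two neighbours, and $\Gamma\setminus\operatorname{st}(v)$ is connected for every $v$. The same argument recovers [GM19, Corollary C].

**Proposition.** *The Theorem holds for every atomic graph $\Gamma$.*

*Proof.* Every neighbour of a vertex $v$ has a neighbour outside $\operatorname{st}(v)$, so no vertex lies in every star. Hence everything above applies verbatim, except for the proof of Lemma 4, which we adapt.

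For each edge $e$, choose $h_e$ as before, so that $h_e^{-1}H_vh_e\le G_v$ for both $v\in e$. We may multiply $h_e$ on the right by elements of $G_e$. If edges $e,f$ share a vertex $v$, then $h_e^{-1}h_f\in S_v$ by Lemma 1.

*Normalisation.* Fix a vertex $w$. We have $\rho_w(h_e)=\rho_w(h_f)$ whenever $e,f$ share a vertex outside $\operatorname{st}(w)$. Every edge not containing $w$ has an endpoint outside $\operatorname{st}(w)$, because there are no triangles. Since $\Gamma\setminus\operatorname{st}(w)$ is connected, $\rho_w(h_e)$ takes a single value on all these edges. Multiply the remaining $h_e$ by elements of $G_w$ to give them that value too.

Do this for every $w$. Then, whenever $e,f$ share a vertex $v$, the element $h_e^{-1}h_f$ is killed by every $\rho_w$ and so lies in $G_{\operatorname{lk}(v)}$.

*Cancellation.* Consider an embedded cycle with consecutive edges $e_1,\dots,e_m=e_0$, and let $v_i$ be the common vertex of $e_{i-1}$ and $e_i$. The elements $x_i=h_{e_{i-1}}^{-1}h_{e_i}$ satisfy $x_1\cdots x_m=1$. As before, $\rho_{\operatorname{lk}(v_i)}$ fixes $x_i$ and kills the other factors, so $x_i=1$. Thus $h_e$ is constant along every embedded cycle.

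Any two distinct edges $\{v,u\}$ and $\{v,u'\}$ lie on an embedded cycle. Indeed, $u$ and $u'$ have neighbours outside $\operatorname{st}(v)$, and these can be joined by a simple path outside $\operatorname{st}(v)$. Since $\Gamma$ is connected, all the $h_e$ are equal. ∎
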